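\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Bn{\mathbb{B}^n}
\def\Sp{\mathbb{S}}
\def\eps{\epsilon}
\def\crits{2^\star(s)}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title[Hardy--Schr\"odinger operator: Multiplicity]{The Hardy--Schr\"odinger Operator on the Poincar\'e Ball: Multiplicity for All Positive $\lambda$ and the Optimal Range of Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\Omega$ be a relatively compact domain of the Poincar\'e ball $\Bn$, $n\ge3$, with $0\in\Omega$. We study the critical problem
\[
-\Delta_{\Bn}u-\gamma V_2u-\lambda u=V_{\crits}|u|^{\crits-2}u,\qquad u\in H^1_0(\Omega),
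\]
where $0<s<2$ and $V_2$, $V_{\crits}$ are the Hardy and Hardy--Sobolev weights of Sandeep and Tintarev. For $0\le\gamma<\frac{(n-2)^2}4-4$, Ghoussoub, Mazumdar and Robert found infinitely many solutions when the linear operator is coercive and $\lambda\ge\frac{n-2}{n-4}\big(\frac{n(n-4)}4-\gamma\big)$. We obtain this conclusion for every $\lambda>0$ and every $\gamma<\frac{(n-2)^2}4-4$, and we show that the number of solutions grows at least linearly with the energy. On balls centered at $0$, these two conditions are necessary and sufficient for the compactness of approximate solutions. The restriction on $\gamma$ disappears under a weak symmetry assumption. If $n\ne4$ and $\Omega$ is invariant under a single orthogonal involution, there are infinitely many sign-changing solutions for all $\gamma<\frac{(n-2)^2}4$ and $\lambda\ge0$. If $\Omega$ has infinitely many orthogonal symmetries, the same is true for all $n\ge3$ and all real $\gamma$ and $\lambda$.
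\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Bn$, $n\ge3$, be the unit ball of $\R^n$ with the hyperbolic metric $g_{\Bn}=4(1-r^2)^{-2}g_{\rm Eucl}$, where $r=|x|$. Set
\[
f(r):=\frac{(1-r^2)^{n-2}}{r^{n-1}},\qquad G(r):=\int_r^1f(\tau)\,d\tau,\qquad
V_q(r):=\frac{f(r)^2(1-r^2)^2}{4(n-2)^2G(r)^{\frac{q+2}2}}.
\]
Up to a constant factor, $G$ is the Green function of $-\Delta_{\Bn}$ with pole at $0$. The weights $V_q$ were introduced by Sandeep--Tintarev \cite{ST}. Throughout the paper,
\[
0<s<2,\qquad p:=\crits=\frac{2(n-s)}{n-2}\in\Big(2,\frac{2n}{n-2}\Big).
\]
Near the origin, $V_2$ is comparable to $r^{-2}$ and $V_p$ to $r^{-s}$.

Let $\Omega\Subset\Bn$ be a domain containing $0$. No regularity of $\partial\Omega$ is assumed. We look for weak solutions $u\in H^1_0(\Omega)$ of
\begin{equation}\label{main}
\left\{\begin{array}{rcll}
-\Delta_{\Bn}u-\gamma V_2u-\lambda u&=&V_p|u|^{p-2}u&\hbox{in }\Omega,\\
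u&=&0&\hbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
that is, for critical points of the energy
\[
\mathcal E(u):=\frac12\int_\Omega\big(|\nabla_{\Bn}u|^2-\gamma V_2u^2-\lambda u^2\big)\,dv_{g_{\Bn}}-\frac1p\int_\Omega V_p|u|^p\,dv_{g_{\Bn}}.
\]
By the Hardy and Hardy--Sobolev inequalities, $\mathcal E$ is well defined for all real $\gamma$ and $\lambda$.

Ground states of \eqref{main} were first studied by Chan--Ghoussoub--Mazumdar--Shakerian--Faria \cite{CGMSF}. Ghoussoub--Mazumdar--Robert \cite[Theorem 1.4]{GMR} then proved that \eqref{main} has infinitely many solutions if $\Omega$ is smooth, $-\Delta_{\Bn}-\gamma V_2-\lambda$ is coercive, and
\begin{equation}\label{old}
0\le\gamma<\frac{(n-2)^2}4-4,\qquad \lambda\ge\frac{n-2}{n-4}\Big(\frac{n(n-4)}4-\gamma\Big).
\end{equation}
They point out that this misses small positive $\lambda$, larger values of $\gamma$, and low dimensions. Indeed, \eqref{old} forces $n\ge7$ and $\lambda>3$, and for $\gamma=0$ it requires $\lambda\ge n(n-2)/4$.

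We remove the restriction on $\lambda$ for every domain, and the other two for domains with some symmetry. Our conclusions take the following quantitative form.
\begin{itemize}
\item[(M)] \emph{There is $c>0$ such that, for each $b>0$ and all sufficiently large $E$, problem \eqref{main} has at least $cE$ pairs of solutions $\pm u$ with $b\le\mathcal E(u)\le E$.}
\end{itemize}
In particular, (M) gives a sequence of solutions whose energies tend to $+\infty$.

\begin{theorem}\label{th:main}
Let $\Omega\Subset\Bn$, $n\ge3$, be any domain containing $0$, and let $0<s<2$. If
\[
\gamma<\frac{(n-2)^2}4-4\qquad\hbox{and}\qquad\lambda>0,
\]
then \eqref{main} has infinitely many solutions, and {\rm(M)} holds.
\end{theorem}

\begin{theorem}\label{th:sym}
Let $\Omega\Subset\Bn$, $n\ge3$, be a domain containing $0$, and let $0<s<2$. In each of the following cases {\rm(M)} holds, even if only sign-changing solutions are counted.
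\begin{enumerate}
\item $\Omega$ is invariant under some element of order two of $O(n)$, and
\begin{itemize}
\item $n=3$, $\gamma<\frac54$ and $\lambda\in\R$; or
\item $n=4$, $\gamma\le0$ and $\lambda\in\R$; or
\item $n\ge5$, $\gamma<\frac{n^2}4-4$ and $\lambda>-\frac{(n-1)(n-2)}{n-4}$.
\end{itemize}
\item $n=4$, $\Omega$ is symmetric in two orthogonal hyperplanes through $0$, $\gamma\le5$ and $\lambda\in\R$.
\item $\Omega$ is invariant under infinitely many elements of $O(n)$, and $\gamma,\lambda\in\R$ are arbitrary.
\end{enumerate}
\end{theorem}

Neither theorem assumes coercivity. Since $\frac{n^2}4-4\ge\frac{(n-2)^2}4$ for $n\ge5$, case (1) covers the whole Hardy range $\gamma<\frac{(n-2)^2}4$ and all $\lambda\ge0$ in every dimension except $4$. One mirror symmetry is enough, and so is the symmetry $x\mapsto-x$. Case (2) covers the whole Hardy range in dimension $4$. No condition on the mass of the domain is needed.

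In \cite{CGMSF,GMR}, problem \eqref{main} is transferred conformally to a Euclidean domain. The curvature then enters both the potential and the coefficient of the nonlinearity, and the lower bound for $\lambda$ in \eqref{old} comes from treating these two contributions separately. We use instead $\ln G$ as a coordinate. The curvature then affects only the angular derivatives, where it has a favorable sign.

Write $\Sp:=\Sp^{n-1}$ and $c_n:=2^{n-2}/(n-2)$. Define coordinates $(t,\omega)\in\R\times\Sp$ on $\Bn\setminus\{0\}$ by
\[
G(r)=c_ne^{(n-2)t},\qquad\omega=x/|x|,
\]
so that the origin corresponds to $t=+\infty$. Let $D\subset\R\times\Sp$ be the image of $\Omega\setminus\{0\}$. The cylinder carries the product metric, and primes denote derivatives in $t$.

\begin{lemma}\label{lem:cyl}
The substitution $u=G^{1/2}v$ is an isomorphism between $H^1_0(\Omega)$ and $H^1_0(D)$. It turns \eqref{main} into
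\begin{equation}\label{cyl}
-v_{tt}-a(t)\Delta_\omega v+\Big(\frac{(n-2)^2}4-\gamma-\lambda w(t)\Big)v=|v|^{p-2}v\quad\hbox{in }D.
\end{equation}
Here $a$ and $w$ are smooth positive functions depending only on $n$, with $a'>0$ and $w'<0$ on $\R$. As $t\to+\infty$, we have $a\to1$, $w\to0$, and
\begin{equation}\label{asym}
w'(t)\sim-2e^{-2t},\qquad
a'(t)\sim\begin{cases}2e^{-t}&\hbox{if }n=3,\\ 4te^{-2t}&\hbox{if }n=4,\\ \frac{2(n-2)}{n-4}e^{-2t}&\hbox{if }n\ge5.\end{cases}
\end{equation}
\end{lemma}

For radial functions, the use of $G$ as a variable goes back to \cite{ST,CGMSF}. The Euclidean counterpart of Lemma \ref{lem:cyl} is the Emden--Fowler transformation, as used for instance by Catrina--Wang \cite{CW}.

The Euclidean model for \eqref{main} is $-\Delta u-\gamma|x|^{-2}u-\lambda u=|x|^{-s}|u|^{p-2}u$, which is the Brezis--Nirenberg equation \cite{BN} when $\gamma=s=0$. In that case, infinitely many solutions for every $\lambda>0$ were found by Fortunato--Jannelli \cite{FJ} on domains with a rotational symmetry when $n\ge4$, and by Devillanova--Solimini \cite{DS} on all smooth bounded domains when $n\ge7$. Cao--Yan \cite{CY} extended the latter result to $s=0$ and $0\le\gamma<\frac{(n-2)^2}4-4$. For the unweighted critical equation on the whole hyperbolic space, Ganguly--Sandeep \cite{GS} found infinitely many radial solutions when $n\ge7$ and $\frac{n(n-2)}4<\lambda<\frac{(n-1)^2}4$.

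We follow the scheme of \cite{DS,CY,GMR}: lower the exponent, and exclude blow-up by a Pohozaev identity at an intermediate scale. On the cylinder, blow-up means escape to infinity, and our argument is close to that of Cerami--Devillanova--Solimini \cite{CDS} for scalar field equations. The use of sign-equivariant functions is classical, see \cite{FJ}. Its role here is to increase the decay rate between two scales and to make the curvature term strictly positive.

\subsection{Compactness of approximate solutions}
Let $\Gamma\subset O(n)$ be a closed subgroup leaving $\Omega$ invariant, and let $\chi:\Gamma\to\{\pm1\}$ be a continuous homomorphism. A function $u$ is \emph{equivariant} if $u\circ g=\chi(g)u$ for all $g\in\Gamma$. We call $(\Gamma,\chi)$ a \emph{symmetry class} if some nonzero spherical harmonic is equivariant. We then let $\ell$ be the least degree of such a harmonic, and set
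\[
\Lambda:=\ell(\ell+n-2),\qquad\gamma_\ell:=\frac{(n-2)^2}4+\Lambda=\Big(\ell+\frac{n-2}2\Big)^2.
\]
Every domain has the \emph{trivial class} $\Gamma=\{{\rm Id}\}$, for which $\ell=0$.

For small $\eps\ge0$, consider the approximate problem
\begin{equation}\label{approx}
-\Delta_{\Bn}u-\gamma V_2u-\lambda u=V_p|u|^{p-2-\eps}u,\qquad u\in H^1_0(\Omega).
\end{equation}
We say that \emph{compactness holds} in a symmetry class if, whenever $\eps_j\to0$, every sequence of equivariant solutions $u_j$ of \eqref{approx} with $\eps=\eps_j$ that is bounded in $H^1_0(\Omega)$ is precompact there.

\begin{theorem}\label{th:cpct}
Compactness holds in a symmetry class under each of the following conditions:
\begin{itemize}
\item[(C1)] $\ell=0$, $\gamma<\gamma_0-4$ and $\lambda>0$;
\item[(C2)] $\ell\ge1$, $n=3$ and $\gamma<\gamma_\ell-1$;
\item[(C3)] $\ell\ge1$, $n=4$ and $\gamma\le\gamma_\ell-4$;
\item[(C4)] $\ell\ge1$, $n\ge5$, $\gamma<\gamma_\ell-4$ and $\lambda>-\frac{n-2}{n-4}\Lambda$.
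\end{itemize}
\end{theorem}

\subsection{From compactness to multiplicity}
Theorems \ref{th:main} and \ref{th:sym} follow from Theorem \ref{th:cpct} and the next statement.

\begin{theorem}\label{th:mult}
If $\gamma<\gamma_\ell$ and compactness holds in a symmetry class, then {\rm(M)} holds with equivariant solutions.
\end{theorem}

\subsection{Non-compactness: optimality of the range}
Neither inequality in (C1) can be relaxed, even to include its endpoint.

\begin{theorem}\label{th:sharp}
Let $\Omega\Subset\Bn$ be a ball centered at $0$, and let $\gamma<\frac{(n-2)^2}4$ and $\lambda\in\R$. The following are equivalent:
\begin{itemize}
\item[(i)] $\gamma<\frac{(n-2)^2}4-4$ and $\lambda>0$;
\item[(ii)] compactness holds in the trivial class;
\item[(iii)] problem \eqref{main} has radial solutions of arbitrarily large energy.
\end{itemize}
\end{theorem}

In the Euclidean problem with $s=0$ and small $\lambda>0$, the same threshold governs the existence of radial sign-changing solutions. See Atkinson--Brezis--Peletier \cite{ABP} for $\gamma=0$ and Esposito--Ghoussoub--Pistoia--Vaira \cite{EGPV} in general.

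Theorem \ref{th:sharp} shows that the hypotheses of Theorem \ref{th:main} are optimal for compactness and for radial multiplicity. By Theorem \ref{th:sym}, they are not necessary for multiplicity itself. We do not know whether every domain without symmetry has infinitely many solutions when $\gamma\ge\frac{(n-2)^2}4-4$ or $\lambda\le0$. The case $n=4$, $0<\gamma<1$, with only one involution, is also left open.

\section{Setting the Blow-up}\label{sec:setting}

\begin{proof}[Proof of Lemma \ref{lem:cyl}]
Put $\rho:=2r/(1-r^2)$, so that $g_{\Bn}=(1+\rho^2)^{-1}d\rho^2+\rho^2d\omega^2$ and
\[
\frac{dG}{d\rho}=-\frac{2^{n-2}\rho^{1-n}}{\sqrt{1+\rho^2}}.
\]
Integrating from $\rho$ to $\infty$ gives
\begin{equation}\label{def:y}
G=c_n\rho^{2-n}y,\qquad y:=(n-2)\int_1^\infty\frac{\tau^{1-n}\,d\tau}{\sqrt{1+\rho^2\tau^2}}.
\end{equation}
Since $G'=(n-2)G$, we get $\rho'=-\rho y\sqrt{1+\rho^2}$. Define $a:=y^2$ and $w:=\rho^2y^2$. Then
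\[
g_{\Bn}=w\,\big(dt^2+a^{-1}d\omega^2\big),\qquad dv_{g_{\Bn}}=\rho^ny\,dt\,d\omega=c_nG^{-1}w\,dt\,d\omega.
\]
The definition of the weights gives $V_2=|\nabla_{\Bn}t|^2=1/w$ and $V_p=G^{-(p-2)/2}/w$.

Let $u=G^{1/2}v$ with $v\in C_c^\infty(D)$. Then $u_t=G^{1/2}(v_t+\frac{n-2}2v)$ and $\int_Dvv_t=0$. Therefore
\begin{gather*}
\int_\Omega|\nabla_{\Bn}u|^2\,dv_{g_{\Bn}}=c_n\int_D\Big(v_t^2+a|\nabla_\omega v|^2+\frac{(n-2)^2}4v^2\Big),\\
\int_\Omega V_2u^2\,dv_{g_{\Bn}}=c_n\int_Dv^2,\qquad \int_\Omega u^2\,dv_{g_{\Bn}}=c_n\int_Dwv^2,\\
\int_\Omega V_p|u|^{p-\eps}\,dv_{g_{\Bn}}=c_n\int_DG^{-\eps/2}|v|^{p-\eps}.
\end{gather*}
On $D$, the function $a$ lies between two positive constants. Also, $C_c^\infty(\Omega\setminus\{0\})$ is dense in $H^1_0(\Omega)$ because $n\ge3$. The isomorphism and equation \eqref{cyl} follow.

By \eqref{def:y}, the derivative of $y$ with respect to $\rho$ is negative and that of $\rho y$ is positive. Hence $a'>0$ and $w'<0$. As $t\to+\infty$ we have $\rho\to0$ and $(\rho e^t)^{n-2}=y\to1$, so $\rho\sim e^{-t}$. Moreover,
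\[
a'=2(n-2)y^2\rho^2\sqrt{1+\rho^2}\int_1^\infty\frac{\tau^{3-n}\,d\tau}{(1+\rho^2\tau^2)^{3/2}}.
\]
As $\rho\to0$, this integral is equivalent to $1/\rho$ if $n=3$, to $\ln(1/\rho)$ if $n=4$, and to $1/(n-4)$ if $n\ge5$. Finally, $w'=a'\rho^2+2a\rho\rho'\sim-2\rho^2$. This proves \eqref{asym}.
\end{proof}

Until the end of Section \ref{sec:mult}, we fix a symmetry class and assume that $\gamma<\gamma_\ell$. Choose $t_0<t_1$ with
\[
[t_1-1,\infty)\times\Sp\subset D\subset(t_0,\infty)\times\Sp.
\]
Functions in $H^1_0(D)$ are extended by zero, and integrals with no domain indicated are over $D$. Let $X$ be the space of equivariant functions in $H^1_0(D)$.

The projections onto the spaces of spherical harmonics commute with $O(n)$. An equivariant $\phi\in H^1(\Sp)$ therefore has no component of degree less than $\ell$, and
\begin{equation}\label{poincare}
B(\phi):=\int_\Sp\big(|\nabla_\omega\phi|^2-\Lambda\phi^2\big)\,d\omega\ge0.
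\end{equation}
Set
\[
\kappa:=\sqrt{\gamma_\ell-\gamma}>0,\qquad h(t):=\Lambda(1-a(t))+\lambda w(t).
\]
By \eqref{asym}, $|h|\le Ce^{-t}$ on $D$. By \eqref{poincare}, the formula
\[
\|v\|^2:=\int\big(v_t^2+a(|\nabla_\omega v|^2-\Lambda v^2)+\kappa^2v^2\big)
\]
defines a Hilbert norm on $X$ equivalent to the $H^1$ norm. We write $\langle\cdot,\cdot\rangle$ for its scalar product. The space $X$ embeds in $L^2(D)\cap L^{2n/(n-2)}(D)$.

We always take $0\le\eps\le\eps_0:=\min\{\frac{p-2}2,\frac1{n-2}\}$, and we abbreviate
\[
q:=p-\eps,\qquad Q:=G^{-\eps/2}.
\]
Then $q-2\ge\frac{p-2}2$, $Q'\le0$, and $Q\le C$ on $D$ uniformly in $\eps$. By the identities above, the equivariant solutions of \eqref{approx} correspond to the solutions $v\in X$ of
\begin{equation}\tag{$E_\eps$}\label{E}
-v_{tt}+a(-\Delta_\omega-\Lambda)v+(\kappa^2-h)v=Q|v|^{q-2}v\quad\hbox{in }D.
\end{equation}

\begin{lemma}\label{lem:reg}
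If $v\in X$ solves \eqref{E} and $\|v\|\le M$, then $v\in C^2(D)$ and
\begin{equation}\label{local}
\|v\|_{C^{1,1/2}([t-\frac12,t+\frac12]\times\Sp)}\le C\|v\|_{L^2((t-1,t+1)\times\Sp)}\quad\hbox{for all }t\ge t_1,
\end{equation}
where $C$ depends on $M$ but not on $t$ or $\eps$.
\end{lemma}

\begin{proof}
View \eqref{E} as a linear equation with potential $Q|v|^{q-2}$. On the slabs $(t-1,t+1)\times\Sp$, this potential is uniformly bounded in $L^\beta$, where
\[
\beta=\frac{2n}{(n-2)(p-2)}=\frac n{2-s}>\frac n2.
\]
The leading coefficients are uniformly elliptic and uniformly Lipschitz. The local boundedness estimate, followed by the interior $W^{2,2n}$ estimate \cite[Theorems 8.17 and 9.11]{GT}, gives \eqref{local}. Schauder theory gives $v\in C^2(D)$.
\end{proof}

For solutions $v_j$ of $(E_{\eps_j})$, write $q_j$, $Q_j$ for the corresponding $q$, $Q$, and define for $t\ge t_1$
\begin{gather*}
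m_j(t):=\max_\Sp|v_j(t,\cdot)|,\qquad N_j(t):=\|v_j(t,\cdot)\|_{L^2(\Sp)},\\
W_j(t):=|h(t)|+Q_j(t)\,m_j(t)^{q_j-2}.
\end{gather*}
We need to locate only the outermost blow-up scale.

\begin{proposition}\label{prop:scale}
Let $(v_j)$ be a bounded sequence in $X$ of solutions of $(E_{\eps_j})$ with no convergent subsequence. After passing to a subsequence, there are $\delta\in(0,1)$, $R\ge t_1$ and $T_j\to+\infty$ such that
\[
m_j(T_j)=\delta,\qquad\hbox{and}\qquad m_j\le\delta,\quad W_j\le\frac{\kappa^2}2\quad\hbox{on }[R,T_j].
\]
\end{proposition}

\begin{proof}
We may assume that $v_j\rightharpoonup v$ in $X$. By \eqref{local}, the convergence is locally uniform on $[t_1,\infty)\times\Sp$. By Rellich's theorem, \eqref{local} passes to the limit, so $\max_\Sp|v(t,\cdot)|\to0$ as $t\to\infty$. Set
\[
\delta_0:=\lim_{R\to\infty}\limsup_{j\to\infty}\sup_{t\ge R}m_j(t).
\]
Testing the equation with $v_j-v$, and using $h\to0$ and Rellich's theorem, we obtain for every $R\ge t_1$
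\begin{align*}
\|v_j-v\|^2&=\int_{\{t>R\}}Q_j|v_j|^{q_j-2}v_j(v_j-v)+o(1)\\
&\le C\sup_{t\ge R}m_j(t)^{q_j-2}+o(1),
\end{align*}
with $C$ independent of $R$. Since $v_j$ does not converge, $\delta_0>0$. Along a subsequence there are thus $\tau_j\to\infty$ with $m_j(\tau_j)\ge\delta_0/2$.

Fix $0<\delta<\min\{1,\delta_0/2\}$ so small that $Q_j\delta^{q_j-2}\le\kappa^2/4$ on $D$ for all $j$. Then fix $R\ge t_1$ such that $|h|\le\kappa^2/4$ and $|v|\le\delta/2$ for $t\ge R$. Let $T_j$ be the first $t\ge R$ at which $m_j(t)\ge\delta$. Locally uniform convergence gives $T_j\to\infty$, and the other assertions follow.
\end{proof}

\section{Pointwise Estimates}\label{sec:point}

For $\nu>0$, put $\Phi_{j,\nu}(t):=e^{-\nu t}+e^{-\nu(T_j-t)}$.

\begin{proposition}\label{prop:neck}
In the setting of Proposition \ref{prop:scale}, there are $L,C>0$ such that, for large $j$,
\[
|v_j(t,\omega)|+|\nabla v_j(t,\omega)|\le C\Phi_{j,\kappa}(t)\quad\hbox{on }[L+1,T_j-L-1]\times\Sp.
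\]
\end{proposition}

\begin{proof}
We drop the index $j$. All constants are independent of it.

\step{\ref{sec:point}.1} \emph{A differential inequality.} Where $N>0$, the function $N$ is of class $C^2$, and
\[
NN''+(N')^2=\int_\Sp(v_t^2+vv_{tt})\,d\omega,\qquad (N')^2\le\int_\Sp v_t^2\,d\omega.
\]
Hence \eqref{E} and \eqref{poincare} give
\begin{equation}\label{diffineq}
-N''+\kappa^2N\le WN\qquad\hbox{where }N>0.
\end{equation}
We use the following comparison principle. Let $\nu>0$, and let $\Psi>0$ be a $C^2$ function on a compact interval. Suppose that $\Psi\ge N$ at the endpoints, and that $-\Psi''+\nu^2\Psi\ge-N''+\nu^2N$ wherever $N>0$. Then $N\le\Psi$. Indeed, a positive maximum of $N-\Psi$ would be attained at an interior point with $N>0$, and there $(N-\Psi)''>0$.

\step{\ref{sec:point}.2} \emph{A rough bound.} On $[R,T]$ we have $W\le\kappa^2/2$ and $N\le C$. Comparison with $\nu=\kappa/2$ gives $N\le C\Phi_{\kappa/2}$ on this interval. By \eqref{local}, $m\le C\Phi_{\kappa/2}$ on $[R+1,T-1]$. Since $m\le1$ there, it follows that
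\[
W\le C\Phi_\alpha\quad\hbox{on }[R+1,T-1],\qquad\alpha:=\min\Big\{1,\frac{\kappa(p-2)}4\Big\}.
\]
We can therefore fix $L\ge\max\{R+1,1\}$, independent of $j$, such that
\begin{equation}\label{smallW}
\int_JW\,dt\le\kappa,\qquad J:=[L,T-L].
\end{equation}

\step{\ref{sec:point}.3} \emph{The sharp bound.} Choose $C_1>0$, independent of $j$, such that $N\le C_1\Phi_\kappa$ at the endpoints of $J$. On $J$, define
\[
\Psi(t):=C_1\Phi_\kappa(t)+\frac1{2\kappa}\int_Je^{-\kappa|t-\tau|}W(\tau)N(\tau)\,d\tau.
\]
Then $-\Psi''+\kappa^2\Psi=WN$, so $N\le\Psi$ by \eqref{diffineq} and comparison. Let $A:=\max_JN/\Phi_\kappa$. Since $e^{-\kappa|t-\tau|}\Phi_\kappa(\tau)\le\Phi_\kappa(t)$, inequality \eqref{smallW} yields $A\le C_1+A/2$. Thus $N\le2C_1\Phi_\kappa$ on $J$, and \eqref{local} completes the proof.
\end{proof}

\section{The localized Pohozaev identity and proof of Compactness}

For a solution $v\in X$ of \eqref{E} and $t\ge t_1$, define
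\[
P(t):=\int_\Sp\Big(\frac12v_t^2-\frac{\kappa^2-h}2v^2+\frac Qq|v|^q\Big)\,d\omega-\frac{a(t)}2B(v(t,\cdot)).
\]

\begin{lemma}\label{lem:poho}
For every $\tau\ge t_1$,
\[
P(\tau)\ge\frac12\int_\tau^\infty(-h'(t))\int_\Sp v^2\,d\omega\,dt.
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{E} by $v_t$ and integrating over $\Sp$, we find
\[
P'=-\frac{a'}2B(v(t,\cdot))+\frac{h'}2\int_\Sp v^2\,d\omega+\frac{Q'}q\int_\Sp|v|^q\,d\omega.
\]
The first and third terms are nonpositive, because $a'>0$, $B\ge0$ and $Q'\le0$. Since $v\in H^1$, the function $P$ is integrable at $+\infty$, so it tends to $0$ along some sequence $\tau_i\to\infty$. Integrate over $[\tau,\tau_i]$ and let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cpct}]
We have $-h'=\Lambda a'-\lambda w'$. By \eqref{asym}, the four conditions give the following behavior as $t\to\infty$:
\[
\begin{array}{lll}
\hbox{(C1)}&-h'\sim2\lambda e^{-2t},&\kappa>2;\\[2pt]
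\hbox{(C2)}&-h'\sim2\Lambda e^{-t},&\kappa>1;\\[2pt]
\hbox{(C3)}&-h'\sim4\Lambda te^{-2t},&\kappa\ge2;\\[2pt]
\hbox{(C4)}&-h'\sim2\big(\lambda+\frac{n-2}{n-4}\Lambda\big)e^{-2t},\quad&\kappa>2.
\end{array}
\]
The leading coefficient is positive in each case. Hence
\begin{equation}\label{key}
\lim_{t\to\infty}e^{\kappa t}(-h'(t))=+\infty.
\end{equation}

Suppose that compactness fails. Then Propositions \ref{prop:scale} and \ref{prop:neck} apply to some sequence $(v_j)$. Let $P_j$ be the function $P$ associated with $v_j$. Proposition \ref{prop:neck} at $t=T_j/2$ gives
\[
P_j(T_j/2)\le Ce^{-\kappa T_j}.
\]
On the other hand, $m_j(T_j)=\delta$ and \eqref{local} give $\int_{T_j-1}^{T_j+1}N_j^2\,dt\ge c>0$. For large $j$ we have $-h'>0$ on $[T_j/2,\infty)$, so Lemma \ref{lem:poho} yields
\[
P_j(T_j/2)\ge\frac c2\min_{[T_j-1,T_j+1]}(-h').
\]
These two bounds contradict \eqref{key}.
\end{proof}

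\section{Proof of Multiplicity}\label{sec:mult}

We prove Theorem \ref{th:mult} in five steps. Consider the even $C^1$ functionals
\[
I_\eps(v):=\frac12\|v\|^2-\frac12\int hv^2-\frac1q\int Q|v|^q,\qquad v\in X.
\]
By the principle of symmetric criticality \cite{Pa}, their critical points are the solutions of \eqref{E} in $X$. Also, $\mathcal E(G^{1/2}v)=c_nI_0(v)$. If $v_j\to v$ in $X$ and $\eps_j\to0$, then $I_{\eps_j}(v_j)\to I_0(v)$ and $I_{\eps_j}'(v_j)\varphi\to I_0'(v)\varphi$ for each $\varphi\in X$. This follows by dominated convergence from $|v|^q\le v^2+|v|^p$.

\step{\ref{sec:mult}.1} \emph{The following estimates hold uniformly in $\eps\in[0,\eps_0]$:}
\begin{gather}
\int|h|v^2\le C\Big(\int Q|v|^q\Big)^{2/q},\label{holder}\\
\|v\|^2\le C\big(1+|I_\eps(v)|+\|I_\eps'(v)\|\,\|v\|\big).\label{bound}
\end{gather}
\emph{For $\eps>0$, the functional $I_\eps$ satisfies the Palais--Smale condition.}

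Since $\eps\le1/(n-2)$, we have $|h|Q^{-2/q}\le Ce^{-t/2}$ on $D$. H\"older's inequality gives \eqref{holder}. Estimate \eqref{bound} then follows from the definition of $I_\eps$ and the identity
\[
I_\eps(v)-\frac12I_\eps'(v)v=\Big(\frac12-\frac1q\Big)\int Q|v|^q.
\]
Thus Palais--Smale sequences are bounded. If $\eps>0$, both $h$ and $Q$ tend to $0$ as $t\to\infty$. By Rellich's theorem, the gradient of $I_\eps$ is then a compact perturbation of the identity, and the Palais--Smale condition follows.

\step{\ref{sec:mult}.2} \emph{There is $r_0>0$ with the following property. If $(v_j)$ lies in a closed ball of radius $r_0$ in $X$ and $I'_{\eps_j}(v_j)\to0$, then $(v_j)$ has a convergent subsequence.}

Take $r_0\le1/2$, assume that $v_j\rightharpoonup v$, and put $z_j:=v_j-v$. Then $\|z_j\|\le2r_0$, and $|z_j|\rightharpoonup0$ in both $L^2$ and $L^p$. Testing with $z_j$ gives
\begin{align*}
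\|z_j\|^2&\le C\int(|v|+|v|^{p-1})|z_j|+C\int|z_j|^{q_j}+o(1)\\
&\le C(2r_0)^{\frac{p-2}2}\|z_j\|^2+o(1),
\end{align*}
where $C$ does not depend on the ball. For small $r_0$ this implies $z_j\to0$.

\step{\ref{sec:mult}.3} \emph{Let $b>0$ and $\Sigma:=\{v\in X:\|v\|^2=2b+2\}$. There are an integer $k_0$ and an odd continuous map $F:\Sigma\to\R^{k_0}$ such that}
\begin{equation}\label{Fzero}
F(v)=0\quad\Longrightarrow\quad I_\eps(v)\ge b\ \hbox{ for all }\eps\in[0,\eps_0].
\end{equation}

Let $0<\eta<1/2$. From an orthonormal basis of Neumann eigenfunctions of $(0,1)\times\Sp$, take the finitely many with eigenvalue at most $\eta^{-2}$. Extend them by zero and translate them by all integers in the $t$ direction. This gives an orthonormal sequence $(e_i)_{i\ge1}$ in $L^2(\R\times\Sp)$. Write $\hat v_i:=\int ve_i$ and $\Pi v:=\sum_i\hat v_ie_i$. Then
\[
\|v-\Pi v\|_{L^2}\le\eta\|\nabla v\|_{L^2},\qquad\|\Pi v\|_{L^\infty}\le C_\eta\sup_i|\hat v_i|.
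\]
Set $\theta:=\eta/C_\eta$, and let $v\in\Sigma$ satisfy $\sup_i|\hat v_i|\le\theta$. Then $|v|\le2|v-\Pi v|$ on the set $\{|v|>2\eta\}$. The restriction of $v$ to this set has $L^2$ norm $O(\eta)$ and bounded $L^{2n/(n-2)}$ norm. By interpolation, its $L^p$ norm tends to $0$ with $\eta$. Since
\[
\int|v|^q\le(2\eta)^{\frac{p-2}2}\int v^2+\int_{\{|v|>2\eta\}}(v^2+|v|^p),
\]
the integral $\int|v|^q$ tends to $0$ with $\eta$, uniformly in such $v$ and in $\eps$. By \eqref{holder}, we can fix $\eta$ so that $I_\eps(v)\ge b$ for all these $v$ and $\eps$.

Now put $\xi_i(v):=\operatorname{sign}(\hat v_i)\,(|\hat v_i|-\theta)_+$. By Bessel's inequality, there is $k_0\ge1$ such that at most $k_0$ of the numbers $\xi_i(v)$ are nonzero for each $v\in\Sigma$. As in Prony's method, we test this sparse sequence by its first moments:
\[
F(v):=\sum_{i\ge1}\xi_i(v)\,(1,i,i^2,\dots,i^{k_0-1}).
\]
Near a given $v$, only a fixed finite set of indices contributes, because $\hat v_i\to0$. So $F$ is continuous, and it is odd. Any $k_0$ of the vectors $(1,i,\dots,i^{k_0-1})$ are linearly independent, by the Vandermonde determinant. Hence $F(v)=0$ forces $\xi_i(v)=0$ for all $i$, that is, $\sup_i|\hat v_i|\le\theta$. This proves \eqref{Fzero}.

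\step{\ref{sec:mult}.4} \emph{The min-max levels.} We use a variant of the symmetric mountain pass scheme \cite{Ra}. Let $Y$ be a nonzero equivariant spherical harmonic, and let $0\not\equiv\zeta\in C_c^\infty(t_1,t_1+1)$. The functions $\varphi_i(t,\omega):=\zeta(t-i)Y(\omega)$, $i\ge1$, belong to $X$ and have disjoint supports.

Fix $k>k_0$ and put $X_k:=\operatorname{span}\{\varphi_1,\dots,\varphi_k\}$. Take $\eps>0$ so small, depending on $k$, that $Q\ge1/2$ on the supports of these $k$ functions. Then
\[
I_\eps\Big(\sum_{i=1}^kx_i\varphi_i\Big)\le\sum_{i=1}^k\big(Cx_i^2-C^{-1}|x_i|^q\big)\le C_0k,
\]
with $C$ and $C_0$ independent of $k$, $b$ and $\eps$. In particular, $I_\eps\le0$ outside a bounded subset of $X_k$.

For $0\le m<k-k_0$, let $\mathcal A_m$ be the family of all sets $g(Z)$, where
\begin{itemize}
\item $g:X_k\to X$ is odd, continuous, and equal to the identity outside a bounded set;
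\item $Z$ is the zero set of an odd continuous map $\psi:X_k\to\R^m$.
\end{itemize}
For $m=0$ this means $Z=X_k$. Note that $X_k\in\mathcal A_0\subset\mathcal A_1\subset\cdots$. Define
\[
d_{m,\eps}:=\inf_{A\in\mathcal A_m}\sup_AI_\eps.
\]
For $g$ and $\psi$ as above, $U:=\{x\in X_k:\|g(x)\|^2<2b+2\}$ is a bounded symmetric open neighborhood of $0$. Since $m+k_0<k$, the Borsuk--Ulam theorem gives a zero of the odd map $(\psi,F\circ g):\partial U\to\R^{m+k_0}$. By \eqref{Fzero}, $\sup_{g(Z)}I_\eps\ge b$. Thus
\[
C_0k\ge d_{0,\eps}\ge d_{1,\eps}\ge\dots\ge d_{k-k_0-1,\eps}\ge b.
\]
Each $\mathcal A_m$ is invariant under odd homeomorphisms of $X$ that fix $\{I_\eps\le0\}$ pointwise. By Step \ref{sec:mult}.1 and the symmetric deformation lemma \cite[Theorem A.4]{Ra}, each $d_{m,\eps}$ is a critical value of $I_\eps$.

Along some sequence $\eps\to0$, we have $d_{m,\eps}\to d_m\in[b,C_0k]$ for every $m$. The corresponding critical points are bounded by \eqref{bound}. Since compactness holds, each $d_m$ is a critical value of $I_0$.

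\step{\ref{sec:mult}.5} \emph{If $d_m=d_{m+1}=:d$, then $I_0$ has infinitely many critical points at level $d$.}

Suppose that the set $K$ of these critical points is finite. It is nonempty and does not contain $0$, so it is a disjoint union $K^+\cup(-K^+)$. Let $K_r$ be its open $r$-neighborhood. Fix $0<r\le r_0/2$ so that distinct points of $K$ are more than $4r$ apart. The odd continuous function
\[
\sigma(v):=\operatorname{dist}(v,K^+)-\operatorname{dist}(v,-K^+)
\]
does not vanish on $K_{2r}$.

There is $\delta\in(0,d/2)$ such that, if $0<\eps\le\delta$ and $|I_\eps(v)-d|\le\delta$, then
\begin{align}
I_\eps'(v)=0&\quad\Longrightarrow\quad v\in K_r,\label{near}\\
v\in\overline{K_{2r}}\setminus K_r&\quad\Longrightarrow\quad\|I_\eps'(v)\|\ge\delta.\label{annulus}
\end{align}
Indeed, a sequence of counterexamples with $\delta\to0$ would have a convergent subsequence. For \eqref{near} this follows from \eqref{bound} and compactness, and for \eqref{annulus} from Step \ref{sec:mult}.2. The limit would lie in $K\setminus K_r$, which is empty.

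Fix $0<\mu<\min\{\delta,\delta r/4\}$. Choose $\eps\le\delta$ from the sequence of Step \ref{sec:mult}.4 so that $d_{m,\eps}$ and $d_{m+1,\eps}$ lie in $(d-\mu,d+\mu)$. By \eqref{near} and the Palais--Smale condition, $\|I_\eps'\|$ has a positive lower bound on the closed set
\[
S:=\{|I_\eps-d|\le\mu\}\setminus K_r.
\]
The usual pseudo-gradient construction gives an odd flow of speed at most $1$ which fixes $\{I_\eps\le0\}$. Along it $I_\eps$ is nonincreasing, and on $S$ it decreases at rate at least $\frac12\|I_\eps'\|$.

Consider a trajectory starting in $\{I_\eps\le d+\mu\}\setminus K_{2r}$. It cannot enter $K_r$ while $I_\eps>d-\mu$, since by \eqref{annulus} crossing $K_{2r}\setminus K_r$ would lower $I_\eps$ by at least $\delta r/2>2\mu$. It therefore reaches $\{I_\eps\le d-\mu\}$ within a time independent of the starting point. We obtain an odd homeomorphism $\Theta$, fixing $\{I_\eps\le0\}$, with
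\[
\Theta\big(\{I_\eps\le d+\mu\}\setminus K_{2r}\big)\subset\{I_\eps\le d-\mu\}.
\]
Take $g(Z)\in\mathcal A_m$ on which $I_\eps\le d+\mu$, and set $Z':=Z\cap\{\sigma\circ g=0\}$. Then $g(Z')$ avoids $K_{2r}$. So $I_\eps\le d-\mu$ on $\Theta(g(Z'))\in\mathcal A_{m+1}$, which contradicts $d_{m+1,\eps}>d-\mu$. This proves the claim.

\medskip
By Steps \ref{sec:mult}.4 and \ref{sec:mult}.5, for every $k>k_0$ the functional $I_0$ has at least $k-k_0$ pairs of critical points with values in $[b,C_0k]$. Here $k_0$ is independent of $k$, and $C_0$ is independent of both $k$ and $b$. This gives (M) with $c=1/(2c_nC_0)$ and proves Theorem \ref{th:mult}.\qed

\section{Proof of Theorems \ref{th:main} and \ref{th:sym}}

By Theorems \ref{th:cpct} and \ref{th:mult}, it suffices in each case to find a symmetry class that satisfies one of (C1)--(C4). For Theorem \ref{th:main}, the trivial class satisfies (C1).

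For Theorem \ref{th:sym} we use classes in which $\chi$ takes the value $-1$. Every nonzero equivariant function then changes sign, and $\ell\ge1$.

\medskip\noindent{\bf Case 1.} Let $g$ be the involution. Take $\Gamma=\{{\rm Id},g\}$ and $\chi(g)=-1$. If $e\ne0$ satisfies $ge=-e$, then $x\mapsto x\cdot e$ is equivariant. Hence $\ell=1$, $\Lambda=n-1$ and $\gamma_1=n^2/4$. The three sets of hypotheses are exactly (C2), (C3) and (C4).

\medskip\noindent{\bf Case 2.} We may assume that the hyperplanes are $\{x_1=0\}$ and $\{x_2=0\}$. Let $\Gamma$ be generated by the two reflections, and let $\chi=\det$. The harmonic polynomial $x_1x_2$ is equivariant, while no nonzero affine function is. Hence $\ell=2$ and $\gamma_2=9$, so (C3) reads $\gamma\le5$.

\medskip\noindent{\bf Case 3.} The group $\{g\in O(n):g\Omega=\Omega\}$ is closed and infinite, so it is a compact Lie group of positive dimension. It therefore contains the image of an injective continuous homomorphism $\alpha\mapsto R_\alpha$ defined on $\R/2\pi\mathbb Z$. The eigenvalues of $R_\alpha$ have the form $e^{im\alpha}$ with $m\in\mathbb Z$ and $|m|\le M$, for some fixed $M\ge1$.

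For $k\ge1$, let $\Gamma$ be the cyclic group of order $2k$ generated by $R_{\pi/k}$, and let $\chi(R_{\pi/k})=-1$. A generic point of $\Sp$ has trivial stabilizer in $\Gamma$. Averaging a small bump at such a point against $\chi$ gives a nonzero equivariant function, and hence a nonzero equivariant harmonic. So $(\Gamma,\chi)$ is a symmetry class.

On homogeneous polynomials of degree $\ell$, the map $R_{\pi/k}$ acts with eigenvalues $e^{im\pi/k}$, where $|m|\le M\ell$. One of them must equal $-1$, so $\ell\ge k/M$. Thus $\Lambda$ and $\gamma_\ell$ tend to infinity with $k$. For any given $\gamma$ and $\lambda$, one of (C2)--(C4) holds when $k$ is large.\qed

\section{Proof of the Non-compactness result}\label{sec:sharp}

We prove Theorem \ref{th:sharp}. Theorem \ref{th:cpct} gives (i)$\Rightarrow$(ii). If (ii) holds, then compactness holds in the radial class $\Gamma=O(n)$, $\chi\equiv1$, and Theorem \ref{th:mult} gives (iii). It remains to prove (iii)$\Rightarrow$(i).

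Here $D=(t_0,\infty)\times\Sp$ and $\kappa^2=\frac{(n-2)^2}4-\gamma$. A nonzero radial solution corresponds to a function $v\in H^1_0(t_0,\infty)\cap C^2[t_0,\infty)$ with
\begin{equation}\label{ode}
v''=(\kappa^2-\lambda w-|v|^{p-2})v.
\end{equation}
Its energy is a fixed positive multiple of $\int_{t_0}^\infty|v|^p\,dt$. Its zeros, including $t_0$, are simple by uniqueness for \eqref{ode}. The computation in Lemma \ref{lem:poho} now gives an equality: for $t\ge t_0$,
\begin{equation}\label{ham}
H(t):=\frac12(v')^2-\frac12(\kappa^2-\lambda w)v^2+\frac1p|v|^p=\frac\lambda2\int_t^\infty|w'|v^2\,d\tau.
\end{equation}
Since $H(t_0)=\frac12v'(t_0)^2>0$, the existence of $v$ forces $\lambda>0$.

Assume from now on that $\lambda>0$ and $0<\kappa\le2$, so that $H$ is positive and nonincreasing. We show that $\int_{t_0}^\infty|v|^p\,dt\le C$, with constants independent of $v$. This excludes (iii).

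\step{\ref{sec:sharp}.1} \emph{We have $|v|\le C$.}

Let $M:=\max|v|$, which is attained since $v\to0$ at infinity. At a maximum point, \eqref{ham} gives
\[
\frac{M^p}p-\frac{\kappa^2}2M^2\le\frac\lambda2w(t_0)M^2.
\]
The claim follows because $p>2$.

\step{\ref{sec:sharp}.2} \emph{At every zero $z$ of $v$, we have $|v'(z)|\le Ce^{-2z}$.}

Put $\sigma:=|v'(z)|$. For $t\ge z$ we have $H(t)\le H(z)=\sigma^2/2$, and hence $(v')^2\le\sigma^2+4v^2$. Integration gives $|v(z+\tau)|\le\frac\sigma2\sinh2\tau\le\sigma e^{2\tau}$ for $\tau\ge0$. Using \eqref{ham}, Step \ref{sec:sharp}.1 and $|w'(t)|\le Ce^{-2t}$, we obtain
\[
\sigma^2\le Ce^{-2z}\int_\R e^{-2\tau}\min\{1,\sigma^2e^{4\tau}\}\,d\tau=Ce^{-2z}\sigma.
\]

\step{\ref{sec:sharp}.3} \emph{On every bounded nodal interval, $|v(t)|\le Ce^{-2t}$.}

Let $z$ be the right endpoint of the interval. By \eqref{ode}, $|v|''\le4|v|$ on the interval. Integrating backwards from $z$ by variation of constants, and using Step \ref{sec:sharp}.2, we find
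\[
|v(t)|\le\frac{|v'(z)|}2\sinh\big(2(z-t)\big)\le Ce^{-2t}.
\]
The bounded nodal intervals therefore contribute at most $C$ in total to $\int|v|^p\,dt$.

\step{\ref{sec:sharp}.4} \emph{If $(z,\infty)$ is a nodal interval, then $\int_z^\infty|v|^p\,dt\le C$.}

On this interval, put $Y:=v'/v$. By \eqref{ode} and the definition of $H$,
\[
Y'=\kappa^2-\lambda w-|v|^{p-2}-Y^2=-\Big(1-\frac2p\Big)|v|^{p-2}-\frac{2H}{v^2}.
\]
The first expression gives $Y'\le4-Y^2$. Hence $Y(t)\le2\coth(2(t-z))$ by comparison. Also $Y\ge-2$, since otherwise $Y$ would reach $-\infty$ in finite time. The second expression and $H>0$ now give
\[
\Big(1-\frac2p\Big)\int_{z+1}^\infty|v|^{p-2}\,dt\le2\coth2+2.
\]
The claim follows from this bound and Step \ref{sec:sharp}.1.

\medskip
There is at most one unbounded nodal interval. Steps \ref{sec:sharp}.3 and \ref{sec:sharp}.4 thus bound the energy of all radial solutions when $\kappa\le2$. Consequently, (iii) requires $\lambda>0$ and $\kappa>2$, which is (i).\qed

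\end{document}
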